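\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\newcommand{\vf}{\varpi}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
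\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\sc Normal coordinates and the cyclic van Est isomorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a direct proof of the theorem of Connes and Moscovici that
their geometric cochain map identifies the Gelfand-Fuchs cohomology of
formal vector fields with the periodic Hopf cyclic cohomology of the
algebra of transverse differential operators. In normal coordinates a
differentiable cochain is a polynomial with smooth coefficients. For a
suitable grading of these polynomials, the leading part of the
Hochschild coboundary is the coboundary of a vector group, and the
leading part of the cochain map is antisymmetrization. The theorem
follows by eliminating leading terms. The argument covers all
manifolds, torsion-free connections and compact subgroups at once, and
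it does not presuppose the flat case.
\end{abstract}

\bigskip
\centerline{\bf Introduction}
\medskip

In \cite{CM01}, Connes and Moscovici attached to an $n$-manifold $M$
an extended Hopf algebra $\Hc_{FM}$ of transverse differential
operators. Out of a torsion-free connection $\nabla$ they built a
cochain map $\wt C_\nabla=\Phi\circ C_\nabla$ from the Gelfand-Fuchs
complex of the Lie algebra $\Fa_n$ of formal vector fields to the
periodic cyclic complex of $\Hc_{FM}$. Their main result
\cite[Theorem 22]{CM01}, a cyclic counterpart of Haefliger's van Est
theorem \cite{H}, says that this map is a quasi-isomorphism, also
relative to a compact subgroup $K$.

Their proof passes to a flat manifold by Morita equivalence, then to
the Hopf algebra $\Hc_n$ by the Eilenberg-Zilber theorem, and ends by
invoking the computation of $HC^*_{\rm per}(\Hc_n)$ in
\cite[\S 7, Theorem 11]{CM98}. That computation is the deepest step.
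It was reorganized and extended in \cite{MR09,MR11,RS}, by means of a
bicrossed product decomposition, bicocyclic modules and a van Est
theorem. Moscovici \cite{M} gave a short argument showing that
$C_\nabla$ is a quasi-isomorphism onto the differentiable Bott
complex; the transfer to Hopf cyclic cohomology there draws on
\cite{CM98,MR11}.

We replace this chain of comparisons by one calculation of leading
terms. The device is to write both the diffeomorphisms and the
differential operators in normal coordinates. The curvature then
disappears from the Hochschild coboundary $b$, and a cochain becomes a
polynomial in several vectors of a fixed graded vector space $V$. The
leading part of $b$ has cohomology $\wedge V^*$. By Poincar\'e duality
in finitely many of its variables, $\wedge V^*$ is the underlying
space of the Gelfand-Fuchs complex, and to leading order
$\wt C_\nabla$ is exactly this identification. The effect of Connes'
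operator $B$ on Hochschild cohomology never has to be computed.

The outcome is Theorem \ref{main}. The same argument gives the
nonperiodic comparison with $\Hc_n$ of \cite[Theorem 15]{CM01}, and it
reproves the flat case. We make explicit a parity shift and an
orientation twist, both trivial in the absolute case, which the
statement in \cite{CM01} suppresses; see Remark \ref{twist}. Apart
from the Maurer-Cartan equation on the bundle of infinite frames, we
quote two classical facts. One is the polynomial cohomology of a
vector group. The other is the Gelfand-Fuchs theorem, needed only to
restrict the final result to the truncated Weil complex.

Several ingredients are borrowed. The cochain map is that of
\cite{CM01}, and Lemma \ref{Phi} is due to Connes \cite{Co}; we
reprove it because we need it for local diffeomorphisms. Normal
coordinates occur in the proof of \cite[Proposition 3]{CM01}, and
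their compatibility with the coproduct of differential operators is a
theme of \cite{LSX}. The contraction in Lemma \ref{HKR} is a variant of
\cite[Lemma 13]{CM01}. Antisymmetrization as a quasi-isomorphism goes
back to \cite{HKR}, and it is applied to enveloping algebras, together
with Poincar\'e duality, in \cite{CM98,MR11}. What we add is a single
grading that treats jets and derivatives together, and the computation
of $\wt C_\nabla$ to leading order.

\section{The algebra $\Hc_{FM}$ in normal coordinates}

This section describes the transverse differential operators by means
of Taylor coefficients.

Let $M$ be a smooth $n$-manifold with frame bundle $FM$, and let
$\Rc=C^\infty(FM,\Cb)$. A local diffeomorphism and its prolongation to
frames will be denoted by the same letter. The algebra $\Ac$ is
spanned by the monomials $fU_\vp^*$, where $\vp$ is a local
diffeomorphism of $M$ and $f$ is smooth, with compact support in the
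frame bundle of ${\rm Dom}\,\vp$. They multiply by
$$
f_1U_{\vp_1}^*\cdot f_2U_{\vp_2}^*=f_1\,(f_2\circ\vp_1)\,U^*_{\vp_2\vp_1}.
$$
The algebra $\Hc=\Hc_{FM}$ is generated by the operators sending
$fU_\vp^*$ to
$$
rf\,U_\vp^*,\qquad (r\circ\vp)f\,U_\vp^*,\qquad Z(f)\,U_\vp^*,
$$
where $r\in\Rc$ and $Z$ is a vector field on $FM$.

Fix a torsion-free connection $\nabla$. A frame $u$, viewed as a linear
map $\Rb^n\to TM$, defines the normal chart $e_u=\exp^\nabla\circ u$
near $0\in\Rb^n$. Let $N$ be the group of formal diffeomorphisms
$g(x)=x+\sum_{|J|\ge2}g_Jx^J$ of $\Rb^n$, and let $\Cb[N]$ be the
polynomial algebra in the coefficients $g^i_J$. We put
\begin{equation}\label{g}
g(u,\vp)=j_0^\infty\big(e_{\vp(u)}^{-1}\circ\vp\circ e_u\big)\in N,
\quad\text{so that}\quad
g(u,\psi\vp)=g(\vp(u),\psi)\circ g(u,\vp).
\end{equation}
Choose coordinates $z$ on $F\Rb^n$ centered at the standard frame. For
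a function $f$ on $FM$ write $f^u(z)=f(e_u(z))$. Then
\begin{equation}\label{chain}
(f\circ\vp)^u=f^{\vp(u)}\circ g(u,\vp)
\end{equation}
as Taylor series, and the Taylor coefficients of the prolongation of
$g\in N$ belong to $\Cb[N]$. The operators
$(D_If)(u)=\partial_z^If^u(0)$ form an $\Rc$-basis of the differential
operators on $FM$, because their principal symbols are the monomials
in a global frame of $TFM$.

\begin{lemma}\label{PBW}
Let $\Jc$ be the algebra of functions of $(u,\vp)$ generated by the
$r(u)$ and $r(\vp(u))$, $r\in\Rc$, and by the coefficients of
$g(u,\vp)$. Then $\Jc\simeq\Rc\ot\Rc\ot\Cb[N]$, the algebra $\Jc$ is
stable under differentiation in $u$, and $\Hc=\bigoplus_I\Jc D_I$.
\end{lemma}

\begin{proof}
The frames $u$, $\vp(u)$ and any finite jet of $g(u,\vp)$ can be
prescribed independently. This gives the first claim.

Let $\Jc'$ be the algebra generated by the functions $r(u)$ and
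$D_I(r\circ\vp)(u)$. It is stable under vector fields, and
$\Jc'\subset\Jc$ by \eqref{chain}. For the converse, embed $M$ in
$\Rb^L$ and choose a smooth retraction $\kappa$ of a neighborhood onto
$M$. Then
$$
g(u,\vp)=(e_{\vp(u)}^{-1}\circ\kappa)\circ(\vp\circ e_u).
$$
The Taylor coefficients of the first factor, at the base point of
$\vp(u)$, are smooth functions of $\vp(u)$. Those of the second factor
lie in $\Jc'$, as one sees by taking for $r$ the coordinates of
$\Rb^L$. Hence $\Jc=\Jc'$.

Commuting a vector field with a multiplication operator differentiates
the multiplier. Therefore $\Jc'\subset\Hc$, and $\sum_I\Jc'D_I$ is an
algebra containing the generators of $\Hc$. The sum is direct, since
the finite jets of $f$ at $u$ are arbitrary.
\end{proof}

\section{Differentiable cochains and their kernels}

We now identify the Hopf cyclic cochains with polynomials and
determine the leading part of their Hochschild coboundary. From here
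on, $K$ is a compact subgroup of $GL(n,\Rb)$.

The canonical trace is $\tau(fU^*_{\Id})=\int f\,\vol$, where $\vol$
is the diffeomorphism invariant density on $FM$. It is supported at
the identity, so we regard cochains as functions of {\it closed
strings}. A closed string is a sequence $a^i=f_iU^*_{\vp_i}$,
$0\le i\le q$, in which the range of each $\vp_i$ is the domain of the
next, cyclically, and $\vp_q\cdots\vp_0=\Id$. We require only one of
the $f_i$ to have compact support, so that units may be inserted.

\begin{definition}[\cite{CM01}]
A {\em differentiable $q$-cochain} is a finite sum of cochains
$\tau(h^0(a^0)\cdots h^q(a^q))$ with $h^i\in\Hc$. The space
$C^q(\Hc,K)$ consists of their restrictions to the strings in which
all $f_i$ are $K$-invariant.
\end{definition}

Given a closed string, let $U={\rm Ran}\,\vp_0$, $\psi_0=\Id_U$,
$\psi_i=\vp_i\cdots\vp_1$ and $\psi_{-1}=\psi_q$. For $u_0\in FU$ set
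$$
u_i=\psi_i(u_0),\quad g_i=g(u_{i-1},\vp_i),\quad
\nu_i=g(u_0,\psi_i)=g_i\circ\cdots\circ g_1,\quad
F_i=f_i\circ\psi_{i-1}.
$$
Let $\Jc_q$ be the algebra generated by the $r(u_i)$, $0\le i\le q$,
and the coefficients of $g_1,\dots,g_q$. The group operations of $N$
are polynomial, so the $\nu_i$ may be used in place of the $g_i$.
Hence $\Jc_q$ is stable under differentiation in $u_0$, by Lemma
\ref{PBW}. It also contains the coefficients of
$g(u_q,\vp_0)=\nu_q^{-1}$. By \eqref{chain}, the derivatives of $f_i$
at $u_{i-1}$ and those of $F_i$ at $u_0$ have the same $\Jc_q$-span.
Thus the differentiable cochains are exactly the finite sums of
integrals
\begin{equation}\label{diff}
\int_{FU}c\cdot D_{I_0}F_0\cdots D_{I_q}F_q\ \vol,\qquad c\in\Jc_q,
\end{equation}
and integration by parts reduces these to the case $I_0=0$.

This class of cochains is stable under cyclic permutation, because
$\tau$ is a trace. It is stable under insertion of units and, by
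\eqref{g} and the Leibniz rule, under multiplication of adjacent
arguments. So $b$ and $B$ act on $C^*(\Hc,K)$. The groups
$HC^*(\Hc,K)$ and $HC^*_{\rm per}(\Hc,K)$ are the cohomology of $b+B$
on
$$
TC^q=\bigoplus_{j\ge0}C^{q-2j}(\Hc,K),\qquad\text{resp.}\qquad
PC^*=\bigoplus_{\ell\equiv *\ {\rm mod}\ 2}C^\ell(\Hc,K).
$$

Choose a $K$-invariant splitting $\mathfrak{gl}(n,\Rb)=\Fk\oplus\Fp$,
where $\Fk$ is the Lie algebra of $K$, and put $\Fq=\Rb^n\oplus\Fp$.
On $F\Rb^n$ use the chart $(x,y,w)\mapsto(x,\exp y\exp w)$, with
$y\in\Fp$ and $w\in\Fk$. If $f$ is $K$-invariant, then $f^u$ depends
only on $(x,y)\in\Fq$, and from now on $z$ stands for this pair.
Identify $g\in N$ with $g-\Id\in\Fn$, where $\Fn$ is the space of
formal vector fields vanishing to second order. Put
$$
V=\Fn\oplus\Fq^*,
$$
and let $S$ be the algebra of complex polynomials in the coordinates
of $V$. A {\it kernel} $c\in\Rc^{\ot(q+1)}\ot S^{\ot q}$ is a function
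of $q+1$ frames and of $q$ vectors $v_i=(g_i,\xi_i)\in V$. It defines
the cochain
\begin{equation}\label{ker}
\phi_c=\int_{FU}f_0(u_q)\;
c\big(u_0,\dots,u_q;(g_1,\partial_{z_1}),\dots,(g_q,\partial_{z_q})\big)
\prod_{i=1}^qf_i^{u_{i-1}}(z_i)\Big|_{z=0}\ \vol(u_0).
\end{equation}
The group $K$ acts linearly on $V$ by
$(g,\xi)k=(k^{-1}gk,\xi\circ k)$. Let $\bar c$ be the average of $c$
under the diagonal action on frames and vectors, and let $\Kc^q$ be
the space of all such averages. They are smooth in the frames, but
need not be finite sums of tensors.

\begin{proposition}\label{kernels}
Formula \eqref{ker} defines an isomorphism $\Kc^q\simeq C^q(\Hc,K)$.
\end{proposition}

\begin{proof}
By \eqref{diff}, the $\phi_c$ are exactly the elements of
$C^q(\Hc,K)$. Since $e_{uk}=e_u\circ k$, replacing $u_0$ by $u_0k$ in
the integrand amounts to acting by $k$ on $c$. Hence
$\phi_c=\phi_{\bar c}$, and the integrand of $\phi_{\bar c}$ is
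$K$-invariant. If $\phi_{\bar c}=0$, that integrand vanishes, because
$f_0$ is an arbitrary $K$-invariant test function. The frames $u_i$
and the finite jets of the $g_i$ and of the $f_i^{u_{i-1}}$ can be
prescribed freely, so $\bar c=0$.
\end{proof}

For $K=1$, Lemma \ref{PBW} gives $\Hc\simeq\Rc\ot S\ot\Rc$. Thus
$C^q(\Hc,1)\simeq\Hc^{\ot_\Rc q}$, and our complex is the Hopf cyclic
complex of \cite{CM01}.

We now introduce the grading on which the proof rests:
\begin{equation}\label{deg}
\deg g^i_J=2|J|-3,\qquad \deg\xi_x=3,\qquad\deg\xi_y=1 .
\end{equation}
Here $\xi_x,\xi_y$ are the coordinates of $\Fq^*$ dual to $x,y$.
Functions of the frames have degree $0$. This is a $K$-invariant
grading of $S$, hence a grading of $\Kc^q$, by nonnegative integers.
The auxiliary variables are given the degrees $\deg x=-3$ and
$\deg y=-1$. In what follows, ``$+\cdots$'' at the end of a formula
denotes terms of smaller degree than those displayed.

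Say that $g^i_J$ has {\it weight} $|J|-1$. A product of $j$
coefficients of total weight $w$ then has degree $2w-j$. Composition
in $N$ commutes with conjugation by dilations, so it is homogeneous
for the weight. Therefore, coefficient by coefficient,
\begin{equation}\label{add}
g\circ g'=g+g'+\cdots .
\end{equation}
Moreover $g$ acts on the coordinates $z$ of $F\Rb^n/K$ by
\begin{equation}\label{act}
g(z)=z+\cdots .
\end{equation}
Indeed, the terms of $g(x)-x$ have degree $-3-|J|\le-5$, and those of
$\partial g(x)-1$ have degree $\le-2$. The change in $y$ is a power
series in $y$ and $\partial g(x)-1$ that vanishes when
$\partial g(x)=1$, so its terms have degree $\le-2$.

\begin{lemma}\label{b}
On homogeneous kernels $bc=b_0c+\cdots$, where
\begin{align*}
b_0c(u_0,\dots,u_{q+1};v_1,\dots,v_{q+1})
={}&c(u_1,\dots,u_{q+1};v_2,\dots,v_{q+1})\\
&+\sum_{i=1}^q(-1)^ic(\dots,\widehat{u_i},\dots;\dots,v_i+v_{i+1},\dots)\\
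&+(-1)^{q+1}c(u_0,\dots,u_q;v_1,\dots,v_q).
\end{align*}
\end{lemma}

\begin{proof}
The two outer faces give the first and last terms exactly. A kernel is
read off by substituting $e^{\langle\xi_i,z\rangle}$ for
$f_i^{u_{i-1}}(z)$. By \eqref{g} and \eqref{chain}, the face that
multiplies $a^i$ by $a^{i+1}$ therefore has kernel
$$
c\big(\dots,\widehat{u_i},\dots;\dots,(g_{i+1}\circ g_i,\partial_z),\dots\big)\,
e^{\langle\xi_i,z\rangle+\langle\xi_{i+1},g_i(z)\rangle}\Big|_{z=0}.
$$
By \eqref{act} the exponential equals
$e^{\langle\xi_i+\xi_{i+1},z\rangle}$, of degree $0$, plus terms of
negative degree. Now apply \eqref{add}.
\end{proof}

Let $\wedge^qV^*\subset S^{\ot q}$ be the space of alternating
multilinear forms, regarded as kernels independent of the frames. We
use the following standard fact \cite[\S XVIII.7]{K}. For a finite
dimensional vector space $V$, the alternating forms are cocycles of
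$(S^{\ot *},b_0)$ and map isomorphically onto its cohomology. This is
the dual of the Koszul computation of ${\rm Tor}$ over a polynomial
ring. It holds for our $V$ as well, since each polynomial involves
finitely many coordinates.

\begin{lemma}\label{HKR}
The inclusion $(\wedge^qV^*)^K\subset\Kc^q$ induces an isomorphism
onto $H^q(\Kc,b_0)$.
\end{lemma}

\begin{proof}
Regard a kernel as a function of the points
$P_i=(u_i,\,v_0+v_1+\dots+v_i)$ of $FM\times V$, independent of
$v_0\in V$. Then $b_0$ is the alternating sum of the omissions of the
$P_i$. Let $P_i'$ be the point obtained from $P_i$ by replacing $u_i$
with a frame $u_i'$. Integrate each $u_i'$ over one fixed $K$-orbit,
with its invariant probability measure, and put
$$
\rho c=\int c(P_0',\dots,P_q'),\qquad
\Pi c=\sum_{j=0}^{q-1}(-1)^j\int c(P_0',\dots,P_j',P_j,\dots,P_{q-1}).
$$
The usual prism identity gives $b_0\Pi+\Pi b_0=1-\rho$. The operators
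$b_0$, $\Pi$ and $\rho$ preserve finite sums of tensors and commute
with averaging over $K$, so they act on $\Kc$. The map $\rho$ is a
projection onto the subcomplex $(S^{\ot *})^K$. Finally, taking
$K$-invariants is exact, because $S^{\ot q}$ is a sum of finite
dimensional representations.
\end{proof}

\section{The cochain map and its leading term}

In this section we recall the map $\wt C_\nabla$, put it in closed
form, and compute it to leading order.

Let $P=FM/K$ and $\epsilon(k)=\det(k|_\Fq)=\pm1$. We have
$\Fa_n=\Fk\oplus\Fq\oplus\Fn$. Denote by
$$
W=C^*(\Fa_n,K;\epsilon)
$$
the complex of continuous alternating forms on $\Fa_n/\Fk$ that
transform under $K$ by the character $\epsilon$. If $K$ is connected,
this is the usual relative Gelfand-Fuchs complex.

The bundle $F^\infty M$ of infinite jets of charts carries a
tautological $\Fa_n$-valued $1$-form $\Theta$. Its value on the
velocity of a path of charts $\chi_\lambda$ is
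$\frac{d}{d\lambda}\big|_0\,\chi_0^{-1}\chi_\lambda$. The form
$\wt\vf=\vf(\Theta,\dots,\Theta)$ is invariant under local
diffeomorphisms, and $d\wt\vf=\wt{d\vf}$ by the Maurer-Cartan equation
\cite{Bo}. Let $A$ be the pull-back of $\Theta$ by $u\mapsto e_u$, and
let $\vartheta$ be its $\Fq$-component. Modulo $\Fn$, the form $A$ at
$u$ is the inverse of the differential of $e_u:F\Rb^n\to FM$ at the
standard frame; it consists of the canonical form and the connection
form. The product of all components of $\vartheta$ is invariant under
local diffeomorphisms and transforms under $K$ by $\epsilon$. So
$\epsilon$ defines the orientation bundle of $P$. We normalize $\vol$
so that the quotient measure on $P$ is given by this product.

Consider open embeddings $\psi_0,\dots,\psi_\ell:U\to M$. Form the
graded commutative algebra generated by the differential forms on
$P|_U$ and by odd symbols $\delta_0,\dots,\delta_\ell$. It has two odd
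derivations, the exterior derivative $d$ and
$\iota=\sum\partial/\partial\delta_i$. A {\it Bott cochain} $\gamma$
assigns to each $(p+1)$-tuple of such embeddings a current on $P|_U$.
It must be alternating, and natural under composition of all the
$\psi_i$ with a diffeomorphism onto $U$. We regard it as a functional
on the compactly supported elements of the above algebra:
$$
\langle\gamma,\delta_{i_0}\cdots\delta_{i_p}\,\eta\rangle
=\langle\gamma(\psi_{i_0},\dots,\psi_{i_p}),\eta\rangle .
$$
Terms containing no $\delta_i$ are sent to zero. The coboundary of
$\gamma$ is $-\gamma\circ(\iota+d)$.

For $t$ in the simplex $\Delta^\ell$ put
$$
\nabla_t=\sum t_i\,\psi_i^*\nabla,\qquad
\sigma(t,u)=j_0^\infty(\exp^{\nabla_t}\circ u).
$$
The map $\sigma$ is $K$-equivariant. Hence, for $\vf\in W$, the form
$\sigma^*\wt\vf$ descends to a form on $\Delta^\ell\times P|_U$ with
values in the orientation bundle of $P$. For an $m$-form $\eta$ define
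\begin{equation}\label{C}
\langle C_\nabla\vf,\delta_{i_0}\cdots\delta_{i_p}\,\eta\rangle
=(-1)^{p+m(m-1)/2+m\dim P}
\int_{[i_0,\dots,i_p]\times P|_U}\sigma^*\wt\vf\wedge\eta ,
\end{equation}
where $[i_0,\dots,i_p]$ is the oriented face of $\Delta^\ell$ with
these vertices. The integral vanishes unless $\deg\vf+m=p+\dim P$. By
naturality of the exponential map, $C_\nabla\vf$ is a Bott cochain. By
Stokes' formula, $C_\nabla(d\vf)=-(C_\nabla\vf)\circ(\iota+d)$.

Now take the $\psi_i$ and $F_i$ of a closed string
$(a^0,\dots,a^\ell)$, and set $\delta_{-1}=\delta_\ell$,
$$
\omega_i=dF_i-F_i(\delta_i-\delta_{i-1}),\qquad
X=F_0\,\omega_1\cdots\omega_\ell,\qquad E=\delta_0+\dots+\delta_\ell .
$$
If $\gamma$ has $p+1$ arguments and takes values in $m$-dimensional
currents, then $\Phi\gamma$ is the cochain of degree $\ell=p+m$ given
by
\begin{equation}\label{Phidef}
\Phi\gamma(a^0,\dots,a^\ell)=\frac{p!}{(\ell+1)!}\,\langle\gamma,EX\rangle .
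\end{equation}
This is Connes' map \cite[III.2.$\delta$]{Co}, which is usually
written
$$
\frac{p!}{(\ell+1)!}\sum_{j=0}^\ell(-1)^{j(\ell-j)}\,
\wt\gamma\,(da^{j+1}\cdots da^\ell\,a^0\,da^1\cdots da^j).
$$
There $d(fU^*_\vp)=(df-f\delta_\vp)U^*_\vp$ and
$U^*_\vp\delta_\psi U_\vp=\delta_{\psi\vp}-\delta_\vp$, and $\wt\gamma$
evaluates $\gamma$ with the identity as its first argument.
Transporting everything to $U$ turns $da^i$ into $\omega_i$. The
$j$-th product starts at the vertex $\psi_j$, which accounts for the
factor $\delta_j$ in $E$, and the sign restores the order of the
$\omega_i$. Thus $\wt C_\nabla=\Phi\circ C_\nabla$ is the map of
\cite[\S 4]{CM01}. Sign conventions depending only on $(p,m)$ do not
affect Proposition \ref{lead} or its use in Section 4.

\begin{lemma}[Connes]\label{Phi}
One has $(b+B)\Phi\gamma=-\Phi(\gamma\circ(\iota+d))$. In particular,
$\wt C_\nabla$ is a cochain map.
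\end{lemma}

\begin{proof}
We evaluate on $(a^0,\dots,a^\ell)$. From $\iota\omega_i=0$ and
$d\omega_i=(\delta_i-\delta_{i-1})\omega_i$ we get
\begin{equation}\label{EX}
\iota(EX)=(\ell+1)X,\qquad d(EX)=-E\,\omega_0\cdots\omega_\ell .
\end{equation}

Let $p+m=\ell-1$. Let $T_i$ be $X$ with $\omega_i$ replaced by $F_i$,
and put $T_0=T_{\ell+1}=0$. The $i$-th face omits the vertex $\psi_i$
and contributes $(E-\delta_i)(T_i+T_{i+1})$. The alternating sum of
these contributions is $\sum(-1)^{i-1}(\delta_i-\delta_{i-1})T_i$.
This is $-X$ with each term multiplied by the number of symbols
$\delta$ in it. Therefore
$$
b\Phi\gamma=-\frac{(p+1)!}{\ell!}\langle\gamma,X\rangle
=-\Phi(\gamma\circ\iota).
$$

Let $p+m=\ell+1$. Inserting a unit repeats a vertex, and $\gamma$ does
not distinguish the two corresponding symbols. So $\Phi\gamma$
vanishes when an argument other than the first is a unit, and
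$B\Phi\gamma=\sum_j(-1)^{j\ell}\Phi\gamma(1,a^j,\dots,a^{j-1})$. The
$j$-th summand contributes $(E+\delta_{j-1})\omega_0\cdots\omega_\ell$,
and the sum is $(\ell+2)E\,\omega_0\cdots\omega_\ell$. By \eqref{EX},
$B\Phi\gamma=-\Phi(\gamma\circ d)$.
\end{proof}

Let $W_{p,m}\subset W$ consist of the forms with $p$ arguments in
$\Fn$ and $\dim\Fq-m$ arguments in $\Fq$. Fix the generator of
$\wedge^{\rm top}\Fq^*$ corresponding to the product of the components
of $\vartheta$. For $\vf\in W_{p,m}$, let $*\vf$ be the alternating
form on $V$, with $p$ arguments in $\Fn$ and $m$ in $\Fq^*$, given by
$$
*\vf(g_1,\dots,g_p,\xi_1,\dots,\xi_m)=
\vf(g_1,\dots,g_p;\,\cdot\,)\wedge\xi_1\wedge\dots\wedge\xi_m
\ \in\ \wedge^{\rm top}\Fq^*\simeq\Cb .
$$
Since $K$ acts on $\wedge^{\rm top}\Fq^*$ by $\epsilon$, this defines
a linear isomorphism
\begin{equation}\label{star}
*:\bigoplus_{p+m=\ell}W_{p,m}\ \xrightarrow{\ \simeq\ }\ (\wedge^\ell V^*)^K .
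\end{equation}

\begin{proposition}\label{lead}
The map $\wt C_\nabla$ takes values in $PC^*$. Let $\vf\in W_{p,m}$,
with $*\vf$ homogeneous for \eqref{deg}. Then $\wt C_\nabla\vf$ has
components only in $C^{p+m},C^{p+m-2},\dots$, and the kernel of the
first of these is
$$
\pm\frac1{(p+m)!}\,{*\vf}+\cdots,
$$
with a sign depending only on $p$ and $m$.
\end{proposition}

\begin{proof}
Fix a closed string $(a^0,\dots,a^\ell)$, and give the $t_i$ degree
$0$.

\smallskip\noindent{\it Step 1: the exponential map.}
Write $\sigma(t,u_0)=e_{u_0}\circ\mu_t$, with $\mu_t\in N$. We claim
that the coefficients of $\mu_t$ lie in $\Jc_\ell[t]$, and that in
$\Fn$
\begin{equation}\label{mu}
\mu_t=-\sum t_i\nu_i+\cdots .
\end{equation}
Let $\Gamma_u$ denote the Christoffel symbols of $\nabla$ in the chart
$e_u$. Their Taylor coefficients are smooth functions of $u$. In the
chart $e_{u_0}$, the connection $\nabla_t$ has the symbols
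$$
\Gamma^t=\sum_it_i\,(\partial\nu_i)^{-1}
\big(\partial^2\nu_i+(\Gamma_{u_i}\circ\nu_i)(\partial\nu_i,\partial\nu_i)\big).
$$
Write a subscript $(l)$ for the part of order $l$ in $x$. The
coefficients of $\Gamma^t_{(l)}$ lie in $\Jc_\ell[t]$. They equal those
of $\sum t_i(\partial^2\nu_i)_{(l)}$, which have degree at most
$2l+1$, up to terms of smaller degree. Indeed, every other monomial
has weight $\le l$, or has weight $l+1$ and at least two factors.

The curves $\lambda\mapsto\mu(\lambda x)$, where $\mu=\mu_t$, are
geodesics:
$$
\partial^2\mu(x)(x,x)=
-\Gamma^t(\mu(x))\big(\partial\mu(x)x,\partial\mu(x)x\big).
$$
In order $j$, this expresses $j(j-1)\mu_{(j)}$ as
$-\Gamma^t_{(j-2)}(x)(x,x)$ plus a sum of products. Each product
involves one $\Gamma^t_{(l)}$ and one or more $\mu_{(j_a)}$ with
$2\le j_a<j$, and satisfies $(l+1)+\sum(j_a-1)=j-1$. By induction on
$j$, the coefficients of these products lie in $\Jc_\ell[t]$ and have
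degree at most $2j-4$. Since
$\partial^2\nu_{(j)}(x)(x,x)=j(j-1)\nu_{(j)}$, the claim follows.

\smallskip\noindent{\it Step 2: differentiability.}
By the definition of $\Theta$,
\begin{equation}\label{Theta}
\sigma^*\Theta=(\partial\mu_t)^{-1}\big(A\circ\mu_t+d\mu_t\big).
\end{equation}
Here $A\circ\mu_t$ denotes substitution in the formal variable $x$,
and $d$ acts on $(t,u_0)$. The algebra $\Jc_\ell$ is stable under
differentiation. So every component of \eqref{Theta} has coefficients
in $\Jc_\ell[t]$, with respect to the $dt_i$ and a global coframe of
$FM$. After integration in $t$, formula \eqref{Phidef} takes the form
\eqref{diff}.

\smallskip\noindent{\it Step 3: the leading term.}
Give the components of $\vartheta$ the degrees of $x$ and $y$. Modulo
$\Fn$, formula \eqref{Theta} changes $A$ only by subtracting
$\partial^2\mu_t(0)(\,\cdot\,,\vartheta_x)$ from its linear part. This
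correction has degree at most $1-3<-1$. Hence the $\Fq$-component of
$\sigma^*\Theta$ is $\vartheta+\cdots$, and it contains no $dt_i$. By
\eqref{mu}, the part of the $\Fn$-component that contains the $dt_i$ is
$-\sum\nu_i\,dt_i+\cdots$.

It follows that $\sigma^*\wt\vf$ has degree at most $p$ in the $dt_i$.
A $p'$-dimensional face contributes only to the component of degree
$p+m-2(p-p')$, which proves the assertion about the components. Take
now $\ell=p+m$. The integral of $\sigma^*\wt\vf$ over the face
$[i_0,\dots,i_p]$ is
$$
\frac{(-1)^p}{p!}\,
\vf(\nu_{i_1}-\nu_{i_0},\dots,\nu_{i_p}-\nu_{i_0};\vartheta,\dots,\vartheta)
+\cdots .
$$
The rule $\delta_{i_0}\cdots\delta_{i_p}\mapsto
(\nu_{i_1}-\nu_{i_0})\wedge\dots\wedge(\nu_{i_p}-\nu_{i_0})$ is $\iota$
followed by the substitution $\delta_i\mapsto\nu_i$. Now
$\iota(EX)=(\ell+1)X$, and $\nu_i-\nu_{i-1}=g_i+\cdots$ by
\eqref{add}. In the kernel, $F_i$ is replaced by $1$. By \eqref{chain}
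and \eqref{act}, $dF_i$ is replaced by
$\langle\xi_i,\vartheta\rangle+\cdots$. To leading order, then, the
kernel is obtained by pairing $\vf$ with
$$
\pm\frac{p!}{(\ell+1)!}\cdot\frac{\ell+1}{p!}\ \prod_{i=1}^\ell
\big(\langle\xi_i,\vartheta\rangle-g_i\big).
$$
In this exterior product, $p$ of the factors supply the
$\Fn$-arguments of $\vf$ and the other $m$ complete it to a top form
in $\vartheta$. The sum over these choices is the shuffle expansion of
$\pm{*\vf}(v_1,\dots,v_\ell)/\ell!$. This form is $K$-invariant, so
averaging over $K$ leaves it unchanged.
\end{proof}

\section{The cyclic van Est isomorphism}

It remains to combine Lemma \ref{HKR} with Proposition \ref{lead}.

In \cite{CM01} the cochain map is restricted to the truncated Weil
complex $CW^*(\Fa_n)$. This is the subalgebra of $C^*(\Fa_n)$
generated by the universal $\mathfrak{gl}(n,\Rb)$-connection and its
curvature. The Gelfand-Fuchs theorem \cite{GF,Go} states that its
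inclusion is a quasi-isomorphism, and remains one on basic elements
for a compact connected subgroup. Apply this to the identity component
$K^0$, and take the part on which the finite group $K/K^0$ acts by
$\epsilon$. We find that $W\cap CW^*(\Fa_n)\subset W$ is a
quasi-isomorphism.

\begin{theorem}\label{main}
Let $M$ be a smooth $n$-manifold with a torsion-free connection
$\nabla$, and let $K\subset GL(n,\Rb)$ be a compact subgroup. The map
$\wt C_\nabla$, as well as its restriction to the truncated Weil
complex, induces an isomorphism
$$
\bigoplus_{i\,\equiv\,*+\dim K\ {\rm mod}\ 2}H^i(\Fa_n,K;\epsilon)
\ \xrightarrow{\ \simeq\ }\ HC^*_{\rm per}(\Hc_{FM},K).
$$
This isomorphism does not depend on $\nabla$.
\end{theorem}

\begin{proof}
For $\vf\in W_{p,m}$ we have $p+m\equiv\deg\vf+\dim P$, and
$\dim P\equiv\dim K$ modulo $2$. This accounts for the parity.

Decompose a nonzero $\phi\in PC^*$ into kernels belonging to
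$\Kc^\ell$ and homogeneous of degree $s$. Call the lexicographically
largest pair $(\ell,s)$ that occurs the {\it order} of $\phi$, and
call the corresponding kernel its {\it leading term}. By Proposition
\ref{lead} and \eqref{star}, the leading terms of the
$\wt C_\nabla\vf$, $\vf\ne0$, are nonzero alternating forms, and every
nonzero homogeneous $K$-invariant alternating form occurs. In
particular $\wt C_\nabla$ is injective. It thus suffices to prove that
$PC^*/\wt C_\nabla W$ is acyclic.

Suppose that $(b+B)\phi\in\wt C_\nabla W$, where $\phi$ has order
$(\ell,s)$ and leading term $c$. Since $B$ lowers $\ell$, Lemma
\ref{b} shows that $b_0c$, if nonzero, is the leading term of
$(b+B)\phi$. It would then be a nonzero alternating form that is
$b_0$-exact, contrary to Lemma \ref{HKR}. So $b_0c=0$, and the same
lemma gives
$$
c=\alpha+b_0c',\qquad \alpha\in(\wedge^\ell V^*)^K,\quad c'\in\Kc^{\ell-1},
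$$
with $\alpha$ and $c'$ homogeneous of degree $s$. Choose
$\vf\in\bigoplus_{p+m=\ell}W_{p,m}$ so that $\wt C_\nabla\vf$ has
leading term $\alpha$, taking $\vf=0$ if $\alpha=0$. Then
$$
\phi-\wt C_\nabla\vf-(b+B)\phi_{c'}
$$
satisfies the same hypothesis as $\phi$, and is either zero or of
smaller order. The lexicographic order on $\mathbb N^2$ is a
well-ordering, so finitely many repetitions give
$\phi\in\wt C_\nabla W+(b+B)PC^{*-1}$. This proves that
$\wt C_\nabla$ is a quasi-isomorphism.

Let $\nabla'$ be a second torsion-free connection. In \eqref{C}, use
the connections $(1-\lambda)\nabla+\lambda\nabla'$ and integrate also
over $\lambda\in[0,1]$. By Stokes' formula and Lemma \ref{Phi}, this
yields, with the appropriate signs, a homotopy between $\wt C_\nabla$
and $\wt C_{\nabla'}$. The Christoffel symbols of these connections in
the charts $e_u$ have Taylor coefficients in $\Rc[\lambda]$. Steps 1
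and 2 above therefore show that the homotopy is differentiable.
\end{proof}

The same elimination computes the nonperiodic groups. Recall that
$\Hc_n\subset\Hc_{F\Rb^n}$ is generated over $\Cb$ by the
left-invariant vector fields $X_l,Y_i^j$ on the affine group $F\Rb^n$
and by the multiplications $\delta^i_{jk}$ by
$\partial_j\partial_kg^i(0)$. Here $g=g(u,\vp)$ is formed with the
standard flat connection.

\begin{corollary}\label{HC}
There is a canonical isomorphism
$HC^*(\Hc_{FM},K)\simeq HC^*(\Hc_n,K)$. Moreover, Theorem \ref{main}
holds with $\Hc_n$ in place of $\Hc_{FM}$.
\end{corollary}

\begin{proof}
Let $TW^q$ be the sum of the $W_{p,m}$ with
$p+m\in\{q,q-2,\dots\}$. By Proposition \ref{lead} it is the inverse
image of $TC^q$, so $TW^*$ is a complex. The elimination never raises
$\ell$, and thus shows that $\wt C_\nabla:TW^*\to TC^*$ is a
quasi-isomorphism. The homotopy above maps $TW^q$ to $TC^{q-1}$,
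because $d\lambda$ uses up one of the $\Fn$-arguments. Hence
$HC^*(\Hc_{FM},K)\simeq H^*(TW)$ canonically, and $TW$ does not
involve $M$.

For the flat connection on $\Rb^n$ the charts $e_u$ are affine, and
the $D_I$ form a basis of the left-invariant differential operators.
The $Y_i^j$ act linearly on the coefficients of $g$. Differentiating
\eqref{g} gives, at $x=0$,
$$
X_l(\partial_Jg^i)=\partial_l\partial_Jg^i
-\sum_a\partial_l\partial_ag^i\;\partial_Jg^a .
$$
By induction on $|J|$, we get $\Hc_n=\bigoplus_I\Cb[N]D_I$. Here
$\Gamma_u=0$ and $A$ is the Maurer-Cartan form of the affine group.
Consequently Sections 2 and 3 and the elimination apply with $\Rc$
replaced by $\Cb$ and left-invariant frames throughout. This gives
both $HC^*(\Hc_n,K)\simeq H^*(TW)$ and the periodic statement.
\end{proof}

\begin{remark}\label{twist}
{\rm The character $\epsilon$ is trivial whenever $K$ preserves the
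orientation of $\Fq$, for instance if $K$ is connected. It is needed
for the integral \eqref{C} to make sense, and it cannot be dropped in
general. For example, $H^*(\Fa_1)$ is spanned by $1$ and the
Godbillon-Vey class, both invariant under $O(1)$. Hence
$HC^*_{\rm per}(\Hc_{F\Rb},O(1))=0$, whereas $H^*(\Fa_1,O(1))\ne0$.

When $\epsilon\ne1$, the untwisted groups are recovered by moving the
twist to the cyclic side. Apply Theorem \ref{main} to
$K_+=\ker\epsilon$. An element of $K\setminus K_+$ reverses the
orientation of $FM/K_+$, so its action anticommutes with
$\wt C_\nabla$. Therefore $\wt C_\nabla$ identifies $H^*(\Fa_n,K)$
with the $(-1)$-eigenspace of $K/K_+$ in
$HC^*_{\rm per}(\Hc_{FM},K_+)$, that is, with the cyclic cohomology
relative to $K$ twisted by the orientation.}
\end{remark}

\end{document}
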